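\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Tev{\mathsf{Tev}}
\def\vTev{\mathsf{vTev}}
\def\cL{\mathcal{L}}

\title{Tevelev degrees and jets on Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the geometric Tevelev degrees of a nonsingular Fano hypersurface in terms of the degree of a cone of jets at a general point. For a general hypersurface of index at least 3, the same cone gives the virtual count exactly. The degree of the cone drops when short chains of lines reach too many points. For many hypersurfaces, including Fermat hypersurfaces, the actual curves therefore account for an exponentially small part of the Gromov-Witten invariant in every genus $g\geq 2$. In particular, the growth rate of the Tevelev degrees of hypersurfaces is not deformation invariant.
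\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Tevelev degrees}
Let $X$ be a nonsingular complex projective variety. Fix a general pointed curve $(C,p_1,\ldots,p_n)$ of genus $g$ and general points $x_1,\ldots,x_n\in X$. The geometric Tevelev degree is the number of maps
$$f:C\rightarrow X\,,\qquad f(p_i)=x_i\,,$$
in a curve class for which finitely many are expected. For $X=\P^1$, Tevelev \cite{Tev} found $2^g$ maps of degree $g+1$, and Cela, Pandharipande, and Schmitt \cite{CPS} treated all degrees using Hurwitz spaces. The answer is $2^g$ in large degree, and corrections appear only in small degree. Projective spaces behave in the same way \cite{FL,LianPr}.

We study the next basic class of targets. Throughout the paper,
$$X\subset \P^{r+1}$$
is a nonsingular hypersurface of dimension $r\geq 3$, degree $e\geq 3$, and index
$$\iota=r+2-e\geq 1\,.$$
The degree $d$ of the maps is determined by
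\begin{equation}\label{dim}
\iota\, d=r(n+g-1)\,.
\end{equation}
We consider only stable pairs $(g,n)$ for which $d$ is an integer. For $n\geq g+1$, the solutions form a finite reduced scheme \cite{LP}. Let $\Tev^X_{g,n}$ be their number.

\subsection{Virtual counts}
Gromov-Witten theory provides a virtual count $\vTev_{g,n}$ of the same maps \cite{BP}. It depends on $X$ only through $r$ and $e$. The virtual count is called \emph{enumerative} if the stable maps satisfying the conditions are finite in number, reduced, and have nonsingular domains. The two counts then agree.

Lian and Pandharipande \cite{LP} speculated that the virtual counts of every Fano variety are enumerative for large $n$. Beheshti, Lehmann, Lian, Riedl, Starr, and Tanimoto \cite[Theorem 1.12]{BLLRST} proved:
\begin{enumerate}
\item[$(\star)$] If $\iota\geq 3$ and $X$ is general, then, for every $g$, the count $\vTev_{g,n}$ is enumerative for all sufficiently large $n$.
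\end{enumerate}
They also disproved the speculation. A point $o\in X$ is an \emph{Eckardt point} if the tangent hyperplane at $o$ meets $X$ in a cone with vertex $o$. Every Fermat hypersurface has Eckardt points. In small index, these produce solutions with reducible domains \cite[Proposition 1.7]{BLLRST}.

The existence of reducible solutions does not decide whether the two numbers differ, since such solutions may contribute zero \cite[Example 1.4]{BLLRST}. At the least, the virtual count might still be the leading term of the geometric count. Our main result shows that it need not be.

\begin{theorem}\label{main}
Suppose $X$ has an Eckardt point and
$$3\leq \iota\leq \frac{r-2}{3}\,.$$
There are constants $A>0$ and $0<\lambda<1$, depending only on $r$ and $e$, for which
$$\frac{\Tev^X_{g,n}}{\vTev_{g,n}}\ \leq\ A^g\,\lambda^n$$
for all $g\geq 2$ and $n\geq g+1$. If $\iota\nmid r$, the ratio also decays exponentially in $n$ for $g=0$ and $g=1$.
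\end{theorem}

The denominators are positive by Theorem \ref{virtual} below. By $(\star)$, they count actual curves on a general hypersurface when $n$ is large. So a general hypersurface carries exponentially more curves through $n$ points than $X$ does. The first example covered is the Fermat hypersurface of degree 10 in $\P^{12}$.

\subsection{Results for general hypersurfaces}
Both counts are controlled by a local invariant. Let $W=\C^{r+2}$, let $F$ be the equation of $X\subset \P(W)$, and set
$$k=\Big\lfloor \frac r\iota\Big\rfloor\,,\qquad m=ek\,,\qquad J=W\otimes \C[z]/(z^m)\,.$$
We view a point $x\in X$ as a line in $W$ and define
$$\Omega^\circ(F,x)=\big\{\, f\in J\ \big|\ 0\neq f(0)\in x\,,\ \ F(f)\equiv 0 \bmod z^m\,\big\}\,.$$
The \emph{jet cone} $\Omega(F,x)\subset J$ is the closure of $\Omega^\circ(F,x)$. Let $\delta(F,x)$ be its degree. We write $\delta(X)$ for the value at a general point of $X$, and $\delta$ for the value when both $F$ and $x$ are general.

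\begin{theorem}\label{virtual}
Let $\iota\geq 3$. For all $g\geq 2$ and $n\geq 1$,
$$\vTev_{g,n}=\iota^g\cdot \delta^n\cdot e^{ed-mn-g+1}\,.$$
If $\iota\nmid r$, the formula also holds for $g=0,1$ and all sufficiently large $n$.
\end{theorem}

If $2\iota>r$, then $m=e$ and $\delta=(e-1)!$, see Section \ref{example}. We then recover the formula of Buch and Pandharipande \cite{BP}, which Lian \cite{LianHyp} derived geometrically. For calculations in smaller index by quantum cohomology, see \cite{Cela}.

\subsection{Results for special hypersurfaces}
For an arbitrary hypersurface, the jet cone gives an upper bound.

\begin{theorem}\label{bound}
For every $X$, every $g\geq 0$, and every $n\geq g+1$,
$$\Tev^X_{g,n}\ \leq\ (r+2)^g\cdot \delta(X)^{n-1}\cdot e^{ed-m(n-1)-g+1}\,.$$
\end{theorem}

We always have $\delta(X)\leq\delta$. To state a condition for strict inequality, define a \emph{$j$-chain from $x$ to $y$} to be a sequence of linearly independent points
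$$x=y_0,\ y_1,\ \ldots,\ y_j=y$$
for which all the lines $\overline{y_ay_{a+1}}$ lie on $X$.

\begin{theorem}\label{drop}
Let $j\geq 1$. Suppose the endpoints of the $j$-chains starting at a general point of $X$ form a set of dimension greater than $j\iota$. Then $\delta(X)<\delta$.
\end{theorem}

A drop in $\delta(X)$ costs a fixed factor at each marking, and Theorem \ref{main} follows. In genus 0, we can also separate the two counts up to index half the dimension.

\begin{theorem}\label{genus0}
Suppose $X$ has an Eckardt point, $3\leq \iota<r/2$, and $\iota\nmid r$. For all sufficiently large $n$,
$$\Tev^X_{0,n}<\vTev_{0,n}\,.$$
\end{theorem}

\subsection{Growth rates}
For fixed $g$, Theorem \ref{bound} yields
\begin{equation}\label{rate}
\limsup_{n\rightarrow\infty}\ \big(\Tev^X_{g,n}\big)^{1/n}\ \leq\ \delta(X)\cdot e^{er/\iota-m}\,.
\end{equation}
For general $X$ of index at least 3 and $g\geq 2$, equality holds by $(\star)$ and Theorem \ref{virtual}. The right side of \eqref{rate} is thus a natural candidate to replace the Gromov-Witten prediction for all $X$.

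Our results fall short of a calculation for special hypersurfaces. We prove only upper bounds there and do not know whether \eqref{rate} is always an equality. Theorems \ref{bound} and \ref{drop} hold in every index, but the comparison with the virtual count uses $(\star)$ and so requires $\iota\geq 3$.

\subsection*{Sources of the methods}
Counting maps on a projective bundle over the Jacobian follows Farkas and Lian \cite{FL} and Lian \cite{LianHyp}. The treatment of base points at the markings in \cite{LianHyp,LianQ} corresponds to the case $k=1$ of the jet cone. The idea of using Eckardt points is due to \cite{BLLRST}. The positivity theorem in Section \ref{positivity} is due to Fulton and Lazarsfeld \cite{FuLa}.

\section{Jet cones}

\subsection{Specialization}
Write $f=f_0+f_1z+\ldots+f_{m-1}z^{m-1}$. For $b\geq 1$, the coefficient of $z^b$ in $F(f)$ has the form
\begin{equation}\label{triangular}
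dF_{f_0}(f_b)+(\text{a polynomial in } f_0,\ldots,f_{b-1})\,.
\end{equation}
Since $X$ is nonsingular, $dF_{f_0}\neq 0$ for $f_0\neq 0$. So $\Omega^\circ(F,x)$ is an iterated affine bundle over $x\setminus\{0\}$. The cone $\Omega(F,x)$ is irreducible, and
\begin{equation}\label{codim}
\mathrm{codim}\big(\Omega(F,x),J\big)=(r+1)+(m-1)=r+m\,.
\end{equation}
The cone is preserved by multiplication by the units of $\C[z]/(z^m)$. Its intersection with the open set $f(0)\neq 0$ is the nonsingular variety $\Omega^\circ(F,x)$.

Let $\mathcal U$ be the irreducible variety of pairs $(F,x)$, where $F$ is a form of degree $e$ defining a nonsingular hypersurface and $F(x)=0$. By \eqref{triangular}, the varieties $\Omega^\circ(F,x)$ form a smooth family
$$\boldsymbol\Omega^\circ\rightarrow\mathcal U\,.$$
Let $\boldsymbol\Omega\subset\mathcal U\times J$ be the closure of $\boldsymbol\Omega^\circ$. Its fiber
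$$\widehat\Omega(F,x)\supset\Omega(F,x)$$
consists of all limits of jets on nearby hypersurfaces.

\begin{lemma}\label{semi}
We have $\delta(F,x)\leq\delta$. If equality holds, then $\widehat\Omega(F,x)=\Omega(F,x)$ as sets.
\end{lemma}

\begin{proof}
Let $\mathcal U'\subset\mathcal U$ be a dense open set on which the degree equals $\delta$, and let $f\in\widehat\Omega(F,x)$. Choose a map from a nonsingular pointed curve $(T,0)$ to $\boldsymbol\Omega$ which sends $0$ to $(F,x,f)$ and sends $T\setminus\{0\}$ to the part of $\boldsymbol\Omega^\circ$ over $\mathcal U'$.

The closure of $\boldsymbol\Omega^\circ\times_{\mathcal U}T$ in $T\times J$ is a flat family of cones over $T$. Its special fiber has pure codimension $r+m$ and degree $\delta$. The special fiber contains both $\Omega(F,x)$ and $f$. Hence $\delta(F,x)\leq\delta$. In case of equality there is no other component, so $f\in\Omega(F,x)$.
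\end{proof}

\subsection{Large index}\label{example}
As an example, suppose $2\iota>r$, so $k=1$ and $m=e$. Let $w$ span a general point $x\in X$. Write $f=tw+zv(z)$ and expand
$$F(f)=\sum_{a=1}^e t^{e-a}z^aF_a(v)\,,$$
where $F_a$ is a form of degree $a$. For $1\leq b\leq e-1$, the coefficient of $z^b$ is $t^{e-b}E_b$, where $E_b$ has degree $b$ and
$$E_b\big|_{t=0}=F_b(v(0))\,.$$
The forms $F_1,\ldots,F_e$ cut out the lines on $X$ through $x$. These lines are free, so the forms are a regular sequence. Therefore $E_1=\ldots=E_{e-1}=0$ has no component in the hyperplane $t=0$. The jet cone is this complete intersection, and $\delta(X)=(e-1)!$.

\section{Bounds via positivity}

\subsection{The space of sections}\label{space}
Let $n\geq g+1$. Then $d\geq 2g$ by \eqref{dim}. Choose a Poincar\'e bundle on $C\times\mathrm{Pic}^d(C)$ which is trivial over a point of $C$, and let $\mathcal E$ be its push-forward to $\mathrm{Pic}^d(C)$. The bundle of lines
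$$\mathsf Q=\P(\mathcal E\otimes W)\rightarrow\mathrm{Pic}^d(C)$$
parameterizes pairs $(L,f)$, where $f\in H^0(C,L)\otimes W$ is nonzero and taken up to scale. By \eqref{dim},
\begin{equation}\label{dimQ}
\dim\mathsf Q=(r+2)(d-g+1)+g-1=rn+ed-g+1\,.
\end{equation}

Let $\zeta=c_1(\mathcal O_{\mathsf Q}(1))$, and let $\theta$ be the theta class. By \cite[Chapter VII]{ACGH}, the bundle $\mathcal E^\vee$ is ample and $c(\mathcal E)=\exp(-\theta)$ in cohomology. So $\zeta$ is ample, and
\begin{equation}\label{segre}
\int_{\mathsf Q}\theta^a\,\zeta^{\dim\mathsf Q-a}=\frac{g!}{(g-a)!}\,(r+2)^{g-a}\,,\qquad 0\leq a\leq g\,.
\end{equation}

Let $\cL$ on $C\times\mathsf Q$ be the Poincar\'e bundle twisted by $\mathcal O_{\mathsf Q}(1)$, and let $\pi$ be the projection to $\mathsf Q$. There is a universal section $f$ of $\cL\otimes W$. For every $q\in C$, the restriction $\cL_q$ is numerically equivalent to $\zeta$ and is therefore ample. The jet of $f$ at $p_i$ is a section of
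$$\mathcal J_i=\pi_*\big(\cL|_{mp_i}\big)\otimes W\,.$$
The bundle $\mathcal J_i$ is an iterated extension of copies of $\cL_{p_i}$, so is ample as well.

Fix a local coordinate $z$ at $p_i$. The fibers of $\mathcal J_i$ are then identified with $J$ up to multiplication by a unit. The cone $\Omega(F,x_i)$ therefore defines a subvariety
$$\Omega_i\subset\mathcal J_i\,.$$
The group of units is the product of $\C^*$ and a unipotent group, so the class of $\Omega_i$ is determined by the $\C^*$-equivariant class of the cone. Since $x_i$ is general, \eqref{codim} gives
\begin{equation}\label{coneclass}
[\Omega_i]=\delta(X)\,\zeta^{r+m}
\end{equation}
in the cohomology of the total space of $\mathcal J_i$.

\subsection{Positivity}\label{positivity}
We will use the following form of the positivity theorem of Fulton and Lazarsfeld \cite{FuLa}, see also \cite[Chapter 12]{Fulton}.
\begin{enumerate}
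\item[$(\star\star)$] Let $N$ be an ample vector bundle on a projective variety, let $s$ be a section, and let $V\subset N$ be a closed subvariety of dimension $\mathrm{rank}\,N$. Then every connected component of $s^{-1}(V)$ contributes a positive integer to the degree of $s^![V]$.
\end{enumerate}
Indeed, the normal cone of $s^{-1}(V)$ in $V$ is a union of cones of dimension $\mathrm{rank}\,N$ in $N$. Their theorem states that each such cone has positive intersection number with the zero section.

\subsection{Proof of Theorem \ref{bound}}
Let $D'=p_2+\ldots+p_n$. For $L\in \mathrm{Pic}^d(C)$, the degree of $L^e(-mD')$ is
$$ed-m(n-1)\ \geq\ \frac{er}{\iota}\,g\ \geq\ 2g\,.$$
So $L^e(-mD')$ has exactly
$$M'=ed-m(n-1)-g+1$$
independent sections. The Tevelev problem has finitely many solutions $(L,f)$. We may thus choose $q_1,\ldots,q_{M'}\in C$, distinct from each other and from the markings, for which
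\begin{equation}\label{vanish}
H^0\big(C,L^e(-mD'-q_1-\ldots-q_{M'})\big)=0
\end{equation}
at every solution. Choose also a line $\P(U)\subset\P(W)$ which meets $X$ transversely at $x_1$. Consider the ample bundle
$$N=\big(\cL_{p_1}\otimes W/U\big)\ \oplus\ \bigoplus_{i=2}^n\mathcal J_i\ \oplus\ \bigoplus_{a=1}^{M'}\cL_{q_a}^e\,.$$
Let $s$ be the section given by the value of $f$ at $p_1$, the jets of $f$ at $p_2,\ldots,p_n$, and the values of $F(f)$ at the points $q_a$. Let
$$V=0\times\Omega_2\times\cdots\times\Omega_n\times 0\ \subset N\,,$$
with products taken over $\mathsf Q$. The codimension of $V$ is
$$r+(n-1)(r+m)+M'=\dim\mathsf Q\,.$$
By \eqref{segre} and \eqref{coneclass},
\begin{equation}\label{total}
\deg s^![V]=(r+2)^g\cdot\delta(X)^{n-1}\cdot e^{M'}\,.
\end{equation}

Every solution of the Tevelev problem lies in $s^{-1}(V)$. Let $(L',f')$ be a point of $s^{-1}(V)$ close to a solution. Then $f'$ has no base points, and \eqref{vanish} holds for $L'$. The section $F(f')$ vanishes on $mD'$ and at all the points $q_a$, so $F(f')=0$. Hence $f'$ is a map to $X$. The jet conditions give $f'(p_i)=x_i$ for $i\geq 2$. The point $f'(p_1)$ lies in $\P(U)\cap X$ and is close to $x_1$, so equals $x_1$. Therefore $(L',f')$ is itself a solution.

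We conclude that the solutions are isolated points of $s^{-1}(V)$. By $(\star\star)$, their number is at most \eqref{total}. \qed

\section{Proof of Theorem \ref{virtual}}

\subsection{Base points}
We must first understand the arcs whose jets lie in the boundary of the jet cone.

\begin{lemma}\label{bubble}
Let $f=z^jv\in W[[z]]$, where $v(0)\neq 0$, $F(v)=0$, and $1\leq j\leq k$. If the jet of $f$ lies in $\Omega(F,x)$, then $x$ and $[v(0)]$ are joined by a (possibly empty) chain of rational curves on $X$ of total degree at most $j$.
\end{lemma}

\begin{proof}
Choose a formal curve in $\Omega(F,x)$, with parameter $t$, which passes through the jet of $f$ and has generic point in $\Omega^\circ(F,x)$. After adding the terms of $f$ of order at least $m$, we obtain
$$\widetilde f=\sum_{a,b\geq 0}c_{a,b}\,z^at^b\in W[[z,t]]\,,\qquad \widetilde f(z,0)=f\,.$$
The series $\widetilde f(0,t)$ is nonzero and has all its coefficients in $x$. The series $F(\widetilde f)$ is divisible by both $z^m$ and $t$.

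The Newton polygon of $\widetilde f$ runs from a vertex $(0,b_0)$, whose coefficient spans $x$, to the vertex $(j,0)$, whose coefficient is $v(0)$. Fix a bounded edge. Give $t$ weight 1 and give $z$ the weight $\alpha>0$ for which the edge has constant weight. Let $\phi$ be the sum of the terms of $\widetilde f$ on the edge.

The weight of $\phi$ is at most $j\alpha$. If $F(\phi)$ were nonzero, it would be the initial term of $F(\widetilde f)$ and would have weight at most
$$ej\alpha\leq m\alpha\,.$$
But every term of $F(\widetilde f)$ has weight at least $m\alpha+1$. So $F(\phi)=0$.

The polynomial $\phi(z,1)$ therefore defines a map $\P^1\rightarrow X$ of degree at most the horizontal length of the edge. The images of $0$ and $\infty$ are the points given by the coefficients at the two ends of the edge. The horizontal lengths sum to $j$, so the nonconstant maps among these form the required chain.
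\end{proof}

\subsection{Large $n$}\label{large}
Let $\iota\geq 3$, let $X$ be general, and let $n$ be large enough for $(\star)$. Then $\delta(X)=\delta$. We have
$$ed-mn=\Big(\frac{er}{\iota}-m\Big)n+\frac{er}{\iota}(g-1)\ \geq\ 2g-1\,.$$
For $g\geq 2$, the inequality follows from $er/\iota\geq 3$. If $\iota\nmid r$, it holds in every genus for large $n$. Let $D=p_1+\ldots+p_n$. Then
$$\mathcal F=\pi_*\big(\cL^e(-mD)\big)$$
is a vector bundle on $\mathsf Q$ of rank $M=ed-mn-g+1\geq g$.

Let $Y\subset\mathsf Q$ be the subscheme on which the jet of $f$ at $p_i$ lies in $\Omega_i$ for all $i$. On $Y$, the expression $F(f)$ is a section of $\mathcal F$. Let $Z\subset Y$ be its zero scheme. By \eqref{dimQ},
$$n(r+m)+M=\dim\mathsf Q\,.$$
Refined intersection with the cones $\Omega_i$, followed by the localized top Chern class of $\mathcal F$, gives a zero cycle on $Z$.

The bundle $\mathcal F(-e)$ is pulled back from $\mathrm{Pic}^d(C)$ and has total Chern class $\exp(-e^2\theta)$ by Grothendieck-Riemann-Roch. By \eqref{segre} and \eqref{coneclass}, the degree of the zero cycle is
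\begin{align}
\delta^n\int_{\mathsf Q}\zeta^{n(r+m)}\sum_{a=0}^g\frac{(-e^2\theta)^a}{a!}(e\zeta)^{M-a}
&=\delta^ne^M\sum_{a=0}^g\binom ga(-e)^a(r+2)^{g-a}\notag\\
&=\iota^g\,\delta^n\,e^M\,.\label{degreeZ}
\end{align}

We claim that no point $(L,f)\in Z$ has a base point. Otherwise, removing the base points gives a map $h:C\rightarrow X$ of degree less than $d$. Let $j_i$ be the order of vanishing of $f$ at $p_i$. There are three cases.

\vspace{5pt}
\noindent $\bullet$ If $j_i=0$, then $h(p_i)=x_i$.

\vspace{5pt}
\noindent $\bullet$ If $1\leq j_i\leq k$, then Lemma \ref{bubble} joins $h(p_i)$ to $x_i$ by a chain of rational curves of degree at most $j_i$.

\vspace{5pt}
\noindent $\bullet$ If $j_i>k$, we use a theorem of Coskun and Riedl \cite{CR}: a general Fano hypersurface of degree at least 3 in $\P^{r+1}$ contains a very free rational curve of degree
$$\Big\lceil\frac{r+1}{\iota}\Big\rceil=k+1\,.$$
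Its deformations join two general points of $X$. By specialization, any two points are joined by a chain of degree at most $k+1\leq j_i$.

\vspace{5pt}
Attach the nonempty chains to $C$ at the points $p_i$, and move the markings to their far ends. The resulting map has degree at most $d$. Since every point of $X$ lies on a line, we can attach further lines to reach degree $d$. We obtain a stable map with reducible domain which stabilizes to $(C,p_1,\ldots,p_n)$ and sends the markings to the points $x_i$. This contradicts $(\star)$ and proves the claim.

So $Z$ is exactly the reduced scheme of solutions of the Tevelev problem. The varieties $\Omega_i$ are nonsingular at the jets of these solutions, and each solution contributes 1 to \eqref{degreeZ}. Hence
$$\vTev_{g,n}=\Tev^X_{g,n}=\iota^g\,\delta^n\,e^M$$
for all sufficiently large $n$.

\subsection{All $n$}
Fix $g\geq 2$. Let $\mathsf P$ be the point class and let $\mathsf E$ be the quantum Euler class in the small quantum cohomology of $X$ at $q=1$. By \cite{BP},
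$$\vTev_{g,n}=\int_X\mathsf P^{\star n}\star\mathsf E^{\star g}\,.$$
The right side vanishes when $d$ is not an integer. It is the supertrace of multiplication by $\mathsf P^{\star n}\star\mathsf E^{\star(g-1)}$. For $n\geq 1$, it is therefore a linear combination of sequences $\beta^n$ with $\beta\neq 0$.

The formula of Theorem \ref{virtual}, extended by zero when $d$ is not an integer, is a periodic sequence times an exponential. So it is also such a combination. Two such combinations which agree for large $n$ agree for all $n\geq 1$. \qed

\section{Chains of lines}

\subsection{Smoothing}
A chain of lines need not be smoothable inside $X$. It does become smoothable once the hypersurface is allowed to move, and so it produces points of $\widehat\Omega(F,x)$. For $1\leq j\leq k$ and $y\in X$, let
$$B_j(F,y)=\big\{\,z^jv\ \big|\ \deg v<m-j\,,\ \ 0\neq v(0)\in y\,,\ \ F(v)\equiv 0\bmod z^{m-ej+1}\,\big\}\subset J\,.$$
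By \eqref{triangular}, the last condition imposes $m-ej$ independent equations on the coefficients $v_1,\ldots,v_{m-j-1}$. Using \eqref{codim}, we find
\begin{align}
\dim B_j(F,y)&=1+(m-j-1)(r+2)-(m-ej)\notag\\
&=\dim\Omega(F,x)-j\iota-1\,.\label{dimB}
\end{align}

\begin{proposition}\label{smooth}
Let $1\leq j\leq k$. If there is a $j$-chain from $x$ to $y$, then
$$B_j(F,y)\subset\widehat\Omega(F,x)\,.$$
\end{proposition}

\begin{proof}
Let $z^jv\in B_j(F,y)$, and let $v_0=v(0)$.

\vspace{5pt}
\noindent\textbf{Step 1.} We first prove the inclusion when $x$ and $y$ are joined by a rational normal curve of degree $j$ on $X$ instead of a chain. Parameterize the curve by
$$\phi(w)=v_0+\phi_1w+\ldots+\phi_jw^j\,,\qquad 0\neq\phi_j\in x\,.$$
Let $G$ be a variable form of degree $e$, and let $u(z)$ be a variable $W$-valued polynomial of degree less than $m-j$ with $u(0)=v_0$. Set $\tau=wz$. There is a unique expansion
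$$G\big(\phi(w)+u(z)-v_0\big)=\sum_{a=1}^{ej}R_a\,w^a+\sum_{b\geq 0}S_b\,z^b\,,$$
where $R_a$ and $S_b$ are polynomials in $\tau$ and in the coefficients of $G$ and $u$. Consider the system
\begin{equation}\label{system}
R_1=\ldots=R_{ej}=0\,,\qquad S_0=\ldots=S_{m-ej}=0\,.
\end{equation}
At $\tau=0$, we have
$$S_0+\sum_aR_aw^a=G(\phi(w))\,,\qquad \sum_bS_bz^b=G(u(z))\,.$$
So $(G,u)=(F,v)$ solves \eqref{system} at $\tau=0$.

The system is a submersion in $(G,u)$ at this solution. Indeed, forms of degree $e$ surject onto polynomials of degree at most $ej$ along the rational normal curve, so varying $G$ moves $S_0,R_1,\ldots,R_{ej}$ freely. Varying $u$ leaves these unchanged and moves $S_1,\ldots,S_{m-ej}$ freely by \eqref{triangular}.

The solution therefore extends to a solution $(G_\tau,u_\tau)$ for small $\tau$. Define
$$f_\tau(z)=z^j\big(\phi(\tau/z)+u_\tau(z)-v_0\big)\,.$$
Then $f_\tau$ is a polynomial of degree less than $m$, and
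$$f_\tau(0)=\tau^j\phi_j\,,\qquad G_\tau(f_\tau)=z^{ej}\sum_{b>m-ej}S_bz^b\equiv 0\bmod z^m\,.$$
So $f_\tau\in\Omega^\circ(G_\tau,x)$ for small $\tau\neq 0$. As $\tau\rightarrow 0$, we obtain $z^jv\in\widehat\Omega(F,x)$.

\vspace{5pt}
\noindent\textbf{Step 2.} Now let $y_0,\ldots,y_j$ be a $j$-chain from $x$ to $y$. Choose a basis of $W$ whose first vectors $w_0,\ldots,w_j$ span $y_0,\ldots,y_j$, and let $\xi_0,\xi_1,\ldots$ be the coordinates. For $\sigma\neq 0$,
$$\gamma_\sigma(t)=\sum_{a=0}^j\sigma^{a^2}t^aw_a$$
is a rational normal curve through $x$ and $y$. A monomial $\xi_{a_1}\cdots\xi_{a_e}$ with all indices at most $j$ restricts on $\gamma_\sigma$ to
$$\sigma^{a_1^2+\ldots+a_e^2}\ t^{a_1+\ldots+a_e}\,.$$
Among the monomials with index sum $b$, the exponent of $\sigma$ is minimized by a unique monomial $\mu_b$, the one whose indices differ by at most 1.

Since $F$ vanishes on the lines $\overline{y_ay_{a+1}}$, none of the monomials $\mu_b$ occurs in $F$. Hence
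$$F(\gamma_\sigma)=\sum_{b=0}^{ej}c_b(\sigma)\,\mu_b(\gamma_\sigma)$$
for polynomials $c_b$ which vanish at $\sigma=0$. The forms
$$F_\sigma=F-\sum_bc_b(\sigma)\mu_b$$
vanish on $\gamma_\sigma$ and tend to $F$. For small $\sigma$, they define nonsingular hypersurfaces.

By \eqref{triangular}, there are elements $z^jv_\sigma\in B_j(F_\sigma,y)$ which tend to $z^jv$. By Step 1, we have $(F_\sigma,x,z^jv_\sigma)\in\boldsymbol\Omega$ for small $\sigma\neq 0$. Since $\boldsymbol\Omega$ is closed, $z^jv\in\widehat\Omega(F,x)$.
\end{proof}

\subsection{Proof of Theorem \ref{drop}}
Let $x\in X$ be general, and let $S\subset X$ be the set of endpoints of the $j$-chains from $x$. Since $j\iota<\dim S\leq r$, we have $j\leq k$. The sets $B_j(F,y)$ are disjoint for distinct $y$. By Proposition \ref{smooth} and \eqref{dimB}, their union
$$B=\bigcup_{y\in S}B_j(F,y)\ \subset\ \widehat\Omega(F,x)$$
has dimension at least $\dim\Omega(F,x)$.

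Every element of $B$ satisfies $f(0)=0$. The latter condition cuts out a proper closed subset of the irreducible variety $\Omega(F,x)$. So $B\not\subset\Omega(F,x)$, and Lemma \ref{semi} gives $\delta(X)<\delta$. \qed

\subsection{Proof of Theorem \ref{main}}\label{eckardt}
Let $o\in X$ be an Eckardt point with tangent hyperplane $\Pi$, and let $K=X\cap\Pi$. A general point $x\in X$ lies outside $\Pi$. Choose a line on $X$ through $x$, and let $x'\in K$ be its intersection with $\Pi$. All the lines on $X$ through $o$ lie in $\Pi$, so $x'\neq o$.

Since $K$ is a cone with vertex $o$, the sequence
$$x,\ x',\ o,\ y$$
is a 3-chain for every $y\in K$ not on the line $\overline{ox'}$. These points $y$ form a set of dimension
$$r-1>3\iota\,.$$
By Theorem \ref{drop}, we have $1\leq\delta(X)\leq\delta-1$. Whenever the formula of Theorem \ref{virtual} holds, Theorem \ref{bound} then gives
$$\frac{\Tev^X_{g,n}}{\vTev_{g,n}}\ \leq\ e^m\Big(\frac{r+2}{\iota}\Big)^g\Big(1-\frac1\delta\Big)^n\,.$$
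Both claims follow, with $A=e^m(r+2)/\iota$ and $\lambda=1-1/\delta$. \qed

\section{Proof of Theorem \ref{genus0}}
Let $g=0$. Since $\iota\nmid r$, the integer $M=ed-mn+1$ is positive for large $n$. Define $Z\subset\mathsf Q$ as in Section \ref{large}, now for the given hypersurface $X$.

On $\P^1$, a section of $L^e(-mD)$ vanishes if and only if it vanishes at $M$ fixed distinct points away from $D$. So $Z$ has the form $s^{-1}(V)$ for the ample bundle
$$N=\bigoplus_{i=1}^n\mathcal J_i\ \oplus\ \mathcal O_{\mathsf Q}(e)^{\oplus M}\,,$$
with $V=\Omega_1\times\cdots\times\Omega_n\times 0$. The solutions of the Tevelev problem form the open subset of $Z$ without base points, and they are isolated. By $(\star\star)$,
\begin{equation}\label{last}
\Tev^X_{0,n}\ \leq\ \delta(X)^n\,e^M\,,
\end{equation}
with strict inequality if some point of $Z$ has a base point. By Theorem \ref{virtual}, we have $\vTev_{0,n}=\delta^ne^M$ for large $n$. If $\delta(X)<\delta$, we are done.

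Suppose $\delta(X)=\delta$. As in Section \ref{eckardt}, each $x_i$ is joined to the Eckardt point $o$ by a 2-chain. Since $2\iota<r$, we have $k\geq 2$. Proposition \ref{smooth} and Lemma \ref{semi} give
$$B_2(F,o)\subset\Omega(F,x_i)\,.$$
The inequality $2\iota<r$ also implies $d\geq 2n$ for large $n$. Choose a binary form $P$ of degree $d$ which vanishes to order exactly 2 at each $p_i$, and let $w$ span $o$. The section $f=P\cdot w$ satisfies $F(f)=0$, and its jet at each $p_i$ lies in $B_2(F,o)$. So $f$ is a point of $Z$ with base points, and \eqref{last} is strict. \qed

\end{document}
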